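\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eemb}{\mathbb{E}_n^{\mathrm{emb}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\mog}{\mathfrak{MOG}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}

\title{A Short Proof of the Fixed Point Asymptotics\\ for Random Covering Surfaces}
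\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two, and let $\phi\colon\Gamma\to S_n$ be a uniformly random homomorphism. Magee and Puder proved that the expected number of fixed points of $\phi(\gamma)$ has an asymptotic expansion in $n^{-1}$, and that for $\gamma\ne1$ it equals $d(q)+O(n^{-1})$, where $q$ is the largest exponent for which $\gamma$ is a $q$th power and $d(q)$ counts its divisors. They also found the leading term for the common fixed points of any finitely generated subgroup.

We give a short proof of all these results. The main step is to write a character of the surface relator in terms of centered permutation matrices, after which it can be bounded by counting indices. The proof needs no Gelfand--Tsetlin bases, Weingarten calculus, core surfaces or classification of shortest words.
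\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Sigma$ is a closed orientable surface of a fixed genus $g\ge2$, and
\[
\Gamma\eqdf\pi_1(\Sigma)=\langle a_1,b_1,\ldots,a_g,b_g\mid R\rangle,\qquad R\eqdf[a_1,b_1]\cdots[a_g,b_g].
\]
A homomorphism $\phi\colon\Gamma\to S_n$ is the monodromy of an $n$-sheeted cover $X_\phi\to\Sigma$ whose fiber over the base point is $[n]=\{1,\ldots,n\}$. Choosing $\phi$ uniformly from $\Hom(\Gamma,S_n)$ thus gives a random cover, and we write $\E_n$ for expectation in this model. The purpose of this paper is to give a simple proof of the three main theorems of Magee and Puder \cite{MP}, which we now recall.

\subsubsection*{Fixed points of elements}

For $\gamma\in\Gamma$, let $\fix_\gamma(\phi)$ count the fixed points of $\phi(\gamma)$, that is, the closed lifts of the loop $\gamma$ to $X_\phi$.

\begin{thm}\label{thm:expansion}
For every $\gamma\in\Gamma$ there are rational numbers $c_1,c_0,c_{-1},\ldots$ such that, for each $M\ge1$,
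\[
\E_n[\fix_\gamma]=\sum_{j=-(M-1)}^{1}c_jn^j+O(n^{-M}).
\]
\end{thm}

\begin{thm}\label{thm:divisors}
Let $1\neq\gamma\in\Gamma$, let $q$ be the largest integer for which $\gamma$ is a $q$th power in $\Gamma$, and let $d(q)$ be the number of positive divisors of $q$. Then
\[
\E_n[\fix_\gamma]=d(q)+O(n^{-1}).
\]
\end{thm}

\subsubsection*{Fixed points of subgroups}

For a finitely generated (f.g.) subgroup $J\le\Gamma$, let $\fix_J(\phi)$ count the points fixed by all of $\phi(J)$. A f.g.\ subgroup $K\le\Gamma$ is either free or the group of a finite cover of $\Sigma$. Its Euler characteristic $\chi(K)$ is $1-\mathrm{rank}(K)$ in the first case and that of the cover in the second. Let $\chi_{\max}(J)$ be the maximum of $\chi(K)$ over the f.g.\ subgroups $K$ containing $J$, and let $\mog(J)$ be the set of subgroups that attain it. Taking $K=\Gamma$ shows that $\chi_{\max}(J)\ge2-2g$.

\begin{thm}\label{thm:subgroups}
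For every f.g.\ subgroup $J\le\Gamma$, the set $\mog(J)$ is finite and
\[
\E_n[\fix_J]=|\mog(J)|\,n^{\chi_{\max}(J)}+O\big(n^{\chi_{\max}(J)-1}\big).
\]
Moreover, $\E_n[\fix_J]$ has an expansion as in Theorem \ref{thm:expansion}.
\end{thm}

\subsection{Related works I: Surface groups}

The proof in \cite{MP} writes $\fix_J$ as a sum of numbers of embeddings of certain complexes, called tiled surfaces, and expands the condition $R=1$ in characters of the symmetric group. We keep this framework. In \cite{MP} the character sums are then evaluated in Gelfand--Tsetlin bases and estimated through matrix coefficients of skew modules. The tiled surfaces are constructed and counted using the theory of core surfaces from the companion paper \cite{MPcore}. We replace both of these parts.

Magee, Puder and van Handel \cite{MPvH} proved an effective form of Theorem \ref{thm:expansion}. They discard the large representations by means of the exact formula of \cite{MP}, and show that what remains is a rational function of $n$. We follow this plan for the expansion, but discard the large representations by the Cauchy--Schwarz inequality.

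The closest work to ours is that of Cassidy \cite{Cassidy}, which was inspired by Magee's treatment of unitary groups \cite{Magee}. Cassidy realizes the small representations on tuples of distinct indices, as we do. He combines an explicit projection formula with the Weingarten calculus, the Birman--Series description of shortest words and the truncation from \cite{MPvH}. This gives a more accessible proof that $\E_n[\fix_\gamma]=O(1)$ for $\gamma\ne1$. It also gives Theorem \ref{thm:divisors} when the conjugacy class of $\gamma$ has a unique shortest cyclic word. Our Lemma \ref{lem:projection} is a version of a bound that he reads off from the projection formula. The same paper announces forthcoming work of Klukowski on general Fuchsian groups, which we have not seen.

Our two geometric constructions also have precedents. Lemma \ref{lem:grow} is a reduced form of the growing process of \cite[\S2.3]{MP}, and Lemma \ref{lem:convex} is in the spirit of Scott's use of convex unions of tiles \cite{Scott}.

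\subsection{Related works II: Independent random permutations}

For free groups, the analog of Theorem \ref{thm:divisors} is due to Nica \cite{Nica}. The counting argument in our Lemma \ref{lem:rational} goes back to that paper and to \cite{LP}. Moments of centered permutation matrices are central to Bordenave's proof of Friedman's theorem \cite{Bordenave} and to the work of Bordenave and Collins \cite{BC}. Lemma \ref{lem:centered} is a variant of Bordenave's estimate for a bounded number of factors. We prove it with the gamma integral that Joni and Rota \cite{JR} and Godsil \cite{Godsil} used for rook polynomials.

\subsection{Structure of the proof}

Everything is deduced from Proposition \ref{prop:main}, which concerns the expected number $\Eemb(Y)$ of embeddings of a tiled surface $Y$ in $X_\phi$. Let $\hh(Y)$ be the number of places where $Y$ runs along half of the boundary of a face that it does not contain. We prove for \emph{every} $Y$ that
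\begin{equation}\label{eq:intro}
\Eemb(Y)=O\big(n^{\chi(Y)+\hh(Y)}\big).
\end{equation}
The same count shows that $\Eemb(Y)\sim n^{\chi(Y)}$ if $Y$ never contains two consecutive sides of a missing face. This count, in \S\ref{sec:count}, is the main new step.

Since \eqref{eq:intro} holds for all $Y$, little geometry is needed. Starting from the loops of $J$ at a fixed point, we add faces without lengthening the boundary until either $\hh=0$ or \eqref{eq:intro} is negligible. This shows that, up to a negligible error, each fixed point of $J$ is fixed by some $K\in\mog(J)$. We then count these points using one large convex piece of the cover associated with each $K$.

The geometry is in \S\ref{sec:tiled}, and \S\ref{sec:background} lists the facts about $S_n$ that we use. Three preliminary estimates are proved in \S\ref{sec:prelim}, Proposition \ref{prop:main} in \S\ref{sec:embed}, and the theorems in \S\ref{sec:proofs}. Apart from textbook material, the only result quoted without proof is the bound \textbf{F4} on character degrees, which is also an input to \cite{MP}.

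\subsection{Notation}

We write $[a,b]=aba^{-1}b^{-1}$ and spell the relator as $R=x_1x_2\cdots x_{4g}$. The letter $s$ always denotes one of the $2g$ generators, so each of $s$ and $s^{-1}$ occurs once among the $x_t$. Permutations act on the right, and their matrices act on row vectors. We put $(n)_j=n(n-1)\cdots(n-j+1)$. Asymptotic statements refer to $n\to\infty$ with the other data fixed.

A sequence \emph{has an expansion} if it is approximated to every order by the truncations of a formal series $\sum_{j\le j_0}c_jn^j$ with rational $c_j$. Rational functions over $\mathbf{Q}$ have expansions. The property is preserved by sums, by products, and by quotients whose denominator has a nonzero limit.

\section{Tiled surfaces}\label{sec:tiled}

\subsection{Sides and blocks}

Give $\Sigma$ the cell structure with one vertex, an edge for each generator, and one face attached along $R$. Every cover of $\Sigma$ inherits a cell structure with directed, labeled edges. The vertex set of $X_\phi$ is $[n]$, and its $s$-edges go from $i$ to $i\phi(s)$. For $K\le\Gamma$, let $X_K$ be the connected cover whose vertices are the cosets $K\alpha$, based at the vertex $K$.

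\begin{defn}
A \emph{tiled surface} is a finite subcomplex $Y$ of a cover of $\Sigma$ that contains each face whose edges all lie in $Y$. Its numbers of vertices, edges, $s$-edges and faces are $\vv,\ee,\ee_s$ and $\ff$, so $\chi(Y)=\vv-\ee+\ff$.
\end{defn}

This is slightly narrower than the definition in \cite{MP}. It ensures that $Y$ is determined by its labeled graph: the faces correspond to the paths in $Y$ that read $R$, all of which are closed. An \emph{embedding} of $Y$ in $X_\phi$ is a map of labeled graphs that is injective on vertices. We write $\Eemb(Y)$ for the expected number of embeddings.

A \emph{side} of $Y$ is a triple $(t,i,j)$, with $t$ taken modulo $4g$, such that an edge of $Y$ reads $x_t$ when traversed from $i$ to $j$. Each edge has two sides. A face with boundary path $i_0,i_1,\ldots,i_{4g}=i_0$ occupies the sides $(t,i_{t-1},i_t)$, and in a cover every side is occupied by exactly one face. A side of $Y$ is \emph{exposed} if no face of $Y$ occupies it. The number of exposed sides is
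\[
\dd(Y)=2\ee-4g\ff.
\]

\begin{defn}
An \emph{exposed block} of length $\ell$ is a sequence of exposed sides of the form $(t+1,i_0,i_1),(t+2,i_1,i_2),\ldots,(t+\ell,i_{\ell-1},i_\ell)$. We let $\hh(Y)$ be the number of exposed blocks of length $2g$.
\end{defn}

In a cover containing $Y$, an exposed block runs along a face that is missing from $Y$. A block of given length is determined by its first side, so $\hh(Y)\le\dd(Y)$.

If $Y$ is connected and has a base vertex, let $K_Y$ be the image of $\pi_1(Y)$ in $\Gamma$. This is a f.g.\ subgroup. We say that $Y$ \emph{embeds at $i$} if an embedding in $X_\phi$ takes the base vertex to $i$. Such an embedding is unique, and its existence implies that $K_Y$ fixes $i$.

\begin{lem}\label{lem:dehn}
If $Y$ is connected and based, and $\hh(Y)=0$, then $\chi(Y)=\chi(K_Y)$.
\end{lem}

\begin{proof}
Dehn's theorem says that a nonempty freely reduced word that is trivial in $\Gamma$ contains $2g+1$ consecutive letters of a cyclic shift of $R^{\pm1}$ \cite[\S V.4]{LyndonSchupp}. Suppose that $\pi_1(Y)\to\Gamma$ has a nontrivial kernel, and take a shortest based loop representing a nontrivial element of it. This loop follows $2g+1$ consecutive sides of a face of the ambient cover. The face belongs to $Y$ because $\hh(Y)=0$. Pushing the loop across it gives a shorter loop, which is a contradiction.

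Hence $\pi_1(Y)\cong K_Y$. Finally, $Y$ is either a finite cover of $\Sigma$ or a deformation retract of a compact surface with boundary, so $\chi(Y)=\chi(\pi_1(Y))$.
\end{proof}

\subsection{Tiled surfaces around a fixed point}

Let $J\le\Gamma$ be f.g., and choose words that generate it, of total length $\ell$. If $\phi(J)$ fixes $i$, let $Y(\phi,i)$ be the smallest tiled surface in $X_\phi$ containing $i$ and the loops at $i$ that read these words. We base it at $i$. It is connected and has at most $\ell$ edges. So, as $n,\phi$ and $i$ vary, it ranges over a finite set $\mathcal{R}(J)$ of isomorphism types. A member $Y$ of $\mathcal{R}(J)$ embeds at $i$ exactly when $J$ fixes $i$ and $Y(\phi,i)\cong Y$. Therefore
\begin{equation}\label{eq:resolution}
\E_n[\fix_J]=\sum_{Y\in\mathcal{R}(J)}\Eemb(Y).
\end{equation}
For upper bounds we enlarge these surfaces. It will not matter if a point is then counted more than once.

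\begin{lem}\label{lem:grow}
For every f.g.\ $J\le\Gamma$ there is a finite set $\mathcal{C}(J)$ of connected based tiled surfaces such that:
\begin{enumerate}
\item each $Y\in\mathcal{C}(J)$ has $J\le K_Y$, and satisfies $\hh(Y)=0$ or $\chi(Y)+\hh(Y)\le-2g$;
\item whenever $\phi(J)$ fixes $i$, some $Y\in\mathcal{C}(J)$ embeds at $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $Y=Y(\phi,i)$, for which $\dd\le2\ell$. If $\hh(Y)>0$, choose an exposed block of length $2g$ and add the remaining edges of the face of $X_\phi$ along which it runs, together with all faces that this completes. The step adds at most $2g$ edges and at least one face, so it does not increase $\dd$. Repeat until $\hh(Y)=0$ or until $3\ell+g$ steps have been made. The outcome has a bounded number of edges, so the set $\mathcal{C}(J)$ of all possible outcomes is finite.

Suppose that $3\ell+g$ steps were made, so $\ff\ge3\ell+g$. A vertex that is not an end of an exposed side is surrounded by faces of $Y$, and in particular is the initial vertex of one. Thus $\vv\le\ff+2\dd$. Since $\ee\ge2g\ff$ and $\hh\le\dd$,
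\[
\chi(Y)+\hh(Y)\le(2-2g)\ff+3\dd\le-2(3\ell+g)+6\ell=-2g.\qedhere
\]
\end{proof}

\subsection{Tiled surfaces from convex sets}

\begin{lem}\label{lem:convex}
If $K\le\Gamma$ is f.g., then every finite subcomplex of $X_K$ lies in a connected tiled surface $Y\subseteq X_K$ with no exposed block of length $2$.
\end{lem}

\begin{proof}
Realize the universal cover of $\Sigma$ as the hyperbolic plane, tiled by regular $4g$-gons with angles $\pi/(2g)\le\pi/4$. A f.g.\ Fuchsian group without parabolic elements acts cocompactly on a nonempty closed convex set \cite[Ch.~10]{Beardon}. For $K$ we can take the convex hull of its limit set, or a point if $K$ is trivial. Let $C$ be the closed $r$-neighborhood of this set, with $r$ so large that $K\backslash C$ contains the given subcomplex. It is again convex, $K$-invariant and cocompact. Let $\widetilde Y$ be the union of the closed tiles that meet $C$. Then $Y=K\backslash\widetilde Y$ is a finite connected complex.

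It suffices to show that a tile $F$ with two consecutive sides in $\widetilde Y$ meets $C$. If it does not, then its neighbors $F'$ and $F''$ across these sides both meet $C$. The polygon $F'\cup F\cup F''$ has all angles at most $3\pi/4$, so it is convex. A geodesic segment from $C\cap F'$ to $C\cap F''$ stays in this polygon and in $C$, and hence in $F'\cup F''$. It must therefore meet $F'\cap F''$. But this intersection is a vertex of $F$, a contradiction.
\end{proof}

\section{Background: characters of the symmetric group}\label{sec:background}

For a partition $\lambda\vdash m$, let $V^\lambda$ be the corresponding irreducible representation of $S_m$. It can be realized over the reals. Its character is $\chi_\lambda$ and its dimension is $d_\lambda$. For $\mu\vdash k$ and $m\ge2k$, let $\mu[m]=(m-k,\mu_1,\mu_2,\ldots)$. We use four facts, of which the first three are classical \cite[\S I.7]{Macdonald}.

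\begin{description}
\item[F1] For $w\in S_m$ we have $\sum_{\lambda\vdash m}d_\lambda\chi_\lambda(w)=m!\,\one\{w=1\}$. Transposing $\lambda$ multiplies $\chi_\lambda$ by the sign character.

\item[F2] (Branching rule.) The permutation representation of $S_m$ on $k$-tuples of distinct elements of $[m]$ contains $V^\lambda$ if and only if $\lambda_1\ge m-k$. In particular, $d_{\mu[m]}\le m^k$ for $\mu\vdash k$.

\item[F3] (Character polynomials.) For $\mu\vdash k$ there is a polynomial $Q_\mu$ with rational coefficients such that $\chi_{\mu[m]}(w)=Q_\mu(\fix(w),\fix(w^2),\ldots,\fix(w^k))$ for all $m\ge2k$ and $w\in S_m$. Here $\fix$ is the number of fixed points.

\item[F4] (\cite[Prop.~2.5]{LS}, \cite[Prop.~4.2]{Gamburd}.) Let $\Lambda(m,b)$ be the set of $\lambda\vdash m$ whose first row and first column both have length at most $m-b$. For fixed $b$, we have $\sum_{\lambda\in\Lambda(m,b)}d_\lambda^{-1}=O(m^{-b})$.
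\end{description}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Averaging a commutator over a subgroup}

The first estimate will dispose of the large representations. Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lem}\label{lem:commutator}
Let $\rho$ be an irreducible unitary representation of dimension $d$ of a finite group $G$, and let $H\le G$ have index $\kappa$. For unitary operators $A,B,C$ and independent uniform $x,y\in H$, the operator
\[
M=\E\big[\rho(x)\,A\,\rho(y)\,B\,\rho(x)^{-1}\,C\,\rho(y)^{-1}\big]
\]
satisfies $\|M\|_2\le\kappa^2/d$.
\end{lem}

\begin{proof}
For any operator $X$, Schur orthogonality gives
\begin{equation}\label{eq:schur}
\E_{y\in H}|\tr(\rho(y)X)|^2\le\kappa\,\E_{y\in G}|\tr(\rho(y)X)|^2=\frac{\kappa}{d}\|X\|_2^2.
\end{equation}
The case $X=\mathrm{Id}$ shows that the commutant of $\rho(H)$ has dimension at most $\kappa$. Let $(Z_j)$ be an orthonormal basis of it. Averaging over conjugation by $\rho(x)$ is the orthogonal projection onto the commutant, so
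\[
\tr(MX)=\sum_j\E_{y\in H}\big[\tr(Z_j^*A\rho(y)B)\;\tr(Z_jC\rho(y)^{-1}X)\big].
\]
By Cauchy--Schwarz and \eqref{eq:schur}, the $j$th term has absolute value at most
\[
\frac\kappa d\,\|BZ_j^*A\|_2\,\|XZ_jC\|_2\le\frac\kappa d\,\|X\|_2.
\]
Sum over $j$ and take $X=M^*$.
\end{proof}

\subsection{Harmonic functions on tuples}

Let $\Omega$ be a set of size $m$. Call a tuple \emph{injective} if its entries are distinct. Call a function on $\Omega^k$ \emph{harmonic} if it is supported on injective tuples and its sum over any one coordinate, with the others held fixed, is zero.

\begin{lem}\label{lem:projection}
Let $\mu\vdash k$ with $k\geq 1$, and let $m>2k$. There is a real symmetric matrix $P$, with rows and columns indexed by $\Omega^k$, such that:
\begin{enumerate}
\item $\chi_{\mu[m]}(w)=\tr(Pw^{\otimes k})$ for every permutation matrix $w$ on $\Omega$;
\item every row of $P$ is harmonic;
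\item $|P(I,I')|\le\big(\frac{k}{m-2k}\big)^\delta$, where $\delta$ is the number of entries of $I'$ that do not occur in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
By \textbf{F2}, the real functions supported on injective $k$-tuples contain a copy of $V^{\mu[m]}$. Let $P$ be the orthogonal projection onto it. Then (1) holds, and $P$ commutes with $\Sym(\Omega)$. Summing over one coordinate is an equivariant map to the functions on injective $(k-1)$-tuples. By \textbf{F2} these do not contain $V^{\mu[m]}$, which proves (2).

We prove (3) for injective $I,I'$ by induction on $\delta$. The entries of an orthogonal projection have absolute value at most $1$, which settles $\delta=0$. If $\delta>0$, choose an entry of $I'$ that does not occur in $I$, and let it range over $\Omega$. The resulting values of $P(I,\cdot)$ add up to zero. At least $m-2k$ choices avoid both $I$ and the other entries of $I'$, and by symmetry each of them gives $P(I,I')$. Choices that repeat another entry of $I'$ give zero. At most $k$ choices remain, and each of them lowers $\delta$ by one.
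\end{proof}

\subsection{Centered entries of a random permutation}

Regard a permutation $\sigma$ as the set of pairs $(i,i\sigma)$. The two \emph{ends} of a pair $(i,j)$ are its \emph{tail} $i$ and its \emph{head} $j$. Fix a finite set $V$ of positive integers and a partial injection $D\subseteq V\times V$. Let $\sigma$ be uniform among the permutations of $[n]$ that contain $D$, and let $m=n+O(1)$.

Given a list of pairs, call the tail of a member \emph{loose} if it lies outside $V$ and is not the tail of any other member. Define loose heads in the same way. In particular, a pair that is listed twice has no loose ends.

\begin{lem}\label{lem:centered}
Fix $N$. Let $p_1,\ldots,p_N\in[n]^2\setminus D$ be a list with $L$ loose ends, in which no pair occurs more than twice. Then, uniformly over such lists,
\[
\E\prod_{j=1}^N\Big(\one\{p_j\in\sigma\}-\frac1m\Big)=O\big(n^{-(N+L)/2}\big).
\]
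\end{lem}

\begin{proof}
Call a pair \emph{isolated} if both its ends are loose. Suppose there are $a$ isolated pairs and $e$ other distinct pairs. An isolated pair contributes $3$ to $N+L$ and any other pair contributes at most $2$. So it suffices to prove the bound $O(n^{-e-3a/2})$.

Multiply out the factors of the pairs that are not isolated. Each term has the form $\pm m^{-j}\one\{T\subseteq\sigma\}$, where $T$ is a set of pairs and $j+|T|\ge e$. The event $T\subseteq\sigma$ has probability $0$ or $1/(n-|D|)_{|T|}$. It remains to show that, conditionally on such an event, the product of the isolated factors has mean $O(n^{-3a/2})$.

Put $n'=n-|D|-|T|$. Any $j$ of the isolated pairs lie in $\sigma$ with conditional probability
\[
\frac{(n'-j)!}{n'!}=\E[\xi^{-j}],
\]
where $\xi$ has density $x^{n'}e^{-x}/n'!$ on $(0,\infty)$. By the binomial theorem, the conditional mean is therefore $\E[(\xi^{-1}-m^{-1})^a]$. Since $\xi$ is a sum of $n'+1=m+O(1)$ independent exponential variables of mean one, we have $\E[(\xi-m)^{2a}]=O(n^a)$. Hence
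\[
\big|\E[(\xi^{-1}-m^{-1})^a]\big|\le m^{-a}\,\E[(\xi-m)^{2a}]^{1/2}\,\E[\xi^{-2a}]^{1/2}=O(n^{-a}\,n^{a/2}\,n^{-a}).\qedhere
\]
\end{proof}

\section{The expected number of embeddings}\label{sec:embed}

\subsection{Overview of this section}

We prove the following statement.

\begin{prop}\label{prop:main}
Let $Y$ be a tiled surface.
\begin{enumerate}
\item $\Eemb(Y)$ has an expansion.
\item $\Eemb(Y)=O(n^{\chi(Y)+\hh(Y)})$.
\item If $Y$ has no exposed block of length $2$, then $\Eemb(Y)=n^{\chi(Y)}(1+O(n^{-1}))$.
\end{enumerate}
\end{prop}

In \S\ref{sec:fourier} we express $\Eemb(Y)$ through a sum over characters. In \S\ref{sec:truncate} we reduce the sum to finitely many rational functions of $n$, and in \S\ref{sec:count} we bound each of them. Throughout, $Y$ is fixed, its vertex set is identified with $V=[\vv]$, and $n$ is large. We let $H\le S_n$ be the pointwise stabilizer of $V$.

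\subsection{A sum over characters}\label{sec:fourier}

For each generator $s$, independently, let $\sigma_s$ be uniform among the $(n-\ee_s)!$ permutations of $[n]$ that contain the $s$-edges of $Y$. Write $\sigma(x)$ for the value of a word $x$ at these permutations.

For $0\le t\le4g$, let $\Omega_t$ be obtained from $[n]$ by deleting the vertex $i_t$ of each face $i_0,\ldots,i_{4g}$ of $Y$. Each $\Omega_t$ has size
\[
m\eqdf n-\ff
\]
and contains $[n]\setminus V$, and $\Omega_{4g}=\Omega_0$. The permutation $\sigma(x_t)$ restricts to a bijection $A_t\colon\Omega_{t-1}\to\Omega_t$. So $\sigma(R)$ fixes the points outside $\Omega_0$ and acts on $\Omega_0$ as
\[
w\eqdf A_1A_2\cdots A_{4g}.
\]
The permutation $w$ is even, because $R$ is a product of commutators. Using \textbf{F1}, put
\[
\Xi_n(Y)\eqdf m!\,\mathbb{P}(w=1)=\sum_{\lambda\vdash m}d_\lambda\,\E[\chi_\lambda(w)].
\]
The inclusion $V\subseteq[n]$ is an embedding of $Y$ in $X_\phi$ for exactly $\mathbb{P}(w=1)\prod_s(n-\ee_s)!$ homomorphisms $\phi$. For $Y=\emptyset$ this number is $|\Hom(\Gamma,S_n)|$. All $(n)_\vv$ injections $V\to[n]$ are equally likely to be embeddings, so
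\begin{equation}\label{eq:emb}
\Eemb(Y)=\frac{(n)_\vv\,(n)_\ff}{\prod_s(n)_{\ee_s}}\cdot\frac{\Xi_n(Y)}{\Xi_n(\emptyset)}.
\end{equation}
The first factor is a rational function of $n$, and equals $n^{\chi(Y)}(1+O(n^{-1}))$.

\subsection{Reduction to small representations}\label{sec:truncate}

For a fixed partition $\mu$, let $\Theta_\mu(n)\eqdf d_{\mu[m]}\,\E[\chi_{\mu[m]}(w)]$.

\begin{lem}\label{lem:truncate}
For fixed $b\ge1$,
\[
\Xi_n(Y)=2+2\sum_{1\le|\mu|<b}\Theta_\mu(n)+O(n^{4\vv-b}).
\]
\end{lem}

\begin{proof}
The partitions of $m$ outside $\Lambda(m,b)$ are the $\mu[m]$ with $|\mu|<b$ and their transposes. Since $w$ is even, they give the main terms. By \textbf{F4}, it is enough to show that $|\E[\chi_\lambda(w)]|\le n^{4\vv}/d_\lambda^2$ for every $\lambda\vdash m$.

Replacing each $\sigma_s$ by $h_s\sigma_s$, for independent uniform $h_s\in H$, does not change the law of $w$. We fix the $\sigma_s$ and average over the $h_s$. Identify each $\Omega_t$ with $\Omega_0$ by a bijection that is the identity outside $V$, using the identity for $t=0,4g$. These identifications commute with $H$, which is a subgroup of $\Sym(\Omega_0)$ of index at most $n^\vv$. The four factors of $w$ coming from $[a_j,b_j]$ now have a product of the form
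\[
h_{a_j}\,A\,h_{b_j}\,B\,h_{a_j}^{-1}\,C\,h_{b_j}^{-1},
\]
where $A,B,C\in\Sym(\Omega_0)$ do not depend on the $h_s$. So the average of $w$ in $V^\lambda$ is a product $M_1\cdots M_g$ of operators as in Lemma \ref{lem:commutator}. Each has operator norm at most one. As $g\ge2$,
\[
|\tr(M_1\cdots M_g)|\le\|M_1\|_2\,\|M_2\|_2\le n^{4\vv}/d_\lambda^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:rational}
For large $n$, $\Theta_\mu(n)$ is a rational function of $n$ with rational coefficients.
\end{lem}

\begin{proof}
By \textbf{F3}, $d_{\mu[m]}$ is a polynomial in $n$, and $\chi_{\mu[m]}(w)$ is a fixed polynomial in the numbers $\fix(\sigma(R)^j)=\fix(w^j)+\ff$. A monomial in these numbers counts tuples of closed walks that read prescribed powers of $R$ in the graph of the $\sigma_s$. Record a potential tuple of walks by the sequence of vertices that it visits. These sequences fall into finitely many $H$-orbits, indexed independently of $n$. An orbit whose sequences use $u$ vertices outside $V$ has $(n-\vv)_u$ members. Its members either cannot occur, or each occur with probability $\prod_s1/(n-\ee_s)_{j_s}$, where $j_s$ is the number of distinct $s$-edges that they require beyond those of $Y$. Summing over the orbits proves the lemma.
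\end{proof}

\subsection{The main count}\label{sec:count}

\begin{lem}\label{lem:count}
Let $\mu\vdash k$ with $k\ge1$. Then $\Theta_\mu(n)=O(n^{\hh(Y)})$. If $Y$ has no exposed block of length $2$, then $\Theta_\mu(n)=O(n^{-k/2})$.
\end{lem}

\begin{proof}
\emph{Step 1: centering.} View $A_t$ as a zero-one matrix indexed by $\Omega_{t-1}\times\Omega_t$, and let $B_t(i,j)=A_t(i,j)-1/m$. If $\psi$ is a harmonic row vector on $\Omega_{t-1}^k$, then $\psi B_t^{\otimes k}=\psi A_t^{\otimes k}$, because a constant matrix in any one tensor factor annihilates $\psi$. This vector is again harmonic, and in particular is supported on injective tuples. Apply this $4g$ times to each row of the matrix $P$ given by Lemma \ref{lem:projection} for $\Omega_0$. We obtain
\begin{equation}\label{eq:arrays}
\chi_{\mu[m]}(w)=\sum_{I_0,\ldots,I_{4g}}P(I_{4g},I_0)\prod_{t=1}^{4g}\prod_{r=1}^kB_t\big(I_{t-1}(r),I_t(r)\big),
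\end{equation}
where each $I_t$ ranges over the \emph{injective} $k$-tuples in $\Omega_t$.

Call $(I_0,\ldots,I_{4g})$ an \emph{array}. It consists of $k$ \emph{strands}, the $r$th of which has the $4g$ \emph{steps} $(t,I_{t-1}(r),I_t(r))$. A step is \emph{old} if it is a side of $Y$, and \emph{new} otherwise. By the definition of $\Omega_{t-1}$, an old step is an exposed side. Let $N$ be the number of new steps, and let $U_t$ be the set of entries of $I_t$ outside $V$.

\medskip
\emph{Step 2: the size of one term.} Fix an array and a generator $s$, say $x_p=s$ and $x_{p'}=s^{-1}$. The factors in \eqref{eq:arrays} that involve $\sigma_s$ are its centered entries at the pairs
\[
\big(I_{p-1}(r),I_p(r)\big)\quad\text{and}\quad\big(I_{p'}(r),I_{p'-1}(r)\big),\qquad1\le r\le k.
\]
Each old step gives the constant $1-1/m$ and has both ends in $V$. Consider the list of pairs given by the new steps. As the tuples are injective, no pair occurs more than twice, and the number of loose ends is
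\[
|U_{p-1}\triangle U_{p'}|+|U_p\triangle U_{p'-1}|.
\]
Lemma \ref{lem:centered} applies to this list, with $D$ the set of $s$-edges of $Y$. In addition, Lemma \ref{lem:projection}(3) gives $P(I_{4g},I_0)=O(n^{-|U_0\triangle U_{4g}|/2})$.

Let $\mathcal{Z}$ be the graph on $\{0,\ldots,4g\}$ with the edge $\{0,4g\}$ and, for each generator, the edges $\{p-1,p'\}$ and $\{p,p'-1\}$. Since the $\sigma_s$ are independent, the term of our array in \eqref{eq:arrays} has mean
\begin{equation}\label{eq:term}
O\big(n^{-(N+L)/2}\big),\qquad\text{where}\quad L\eqdf\sum_{\{t,t'\}\text{ an edge of }\mathcal{Z}}|U_t\triangle U_{t'}|.
\end{equation}

\medskip
\emph{Step 3: the number of terms.} The graph $\mathcal{Z}$ is a single cycle. Indeed, $[a_1,b_1]$ contributes the path $0,3,2,1,4$, the next commutator contributes $4,7,6,5,8$, and so on up to $4g$.

Let $u=|\bigcup_tU_t|$ and $z=|\bigcap_tU_t|$. A point that lies in some but not all of the $U_t$ contributes at least $2$ to $L$, since at least two edges leave any nonempty proper subset of a cycle. Thus $u\le z+L/2$. The $H$-orbit of the array has at most $n^u$ members, and $d_{\mu[m]}\le n^k$. By \eqref{eq:term}, the orbit contributes $O(n^{k+z-N/2})$ to $\Theta_\mu(n)$. The number of orbits is bounded, so it remains to bound this exponent.

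\medskip
\emph{Step 4: one strand at a time.} Let $N_r$ be the number of new steps in strand $r$. Let $z_r\in\{0,1,2\}$ be the number of $t\in\{1,2\}$ with $I_t(r)\notin V$. Since $2z\le|U_1|+|U_2|=\sum_rz_r$,
\begin{equation}\label{eq:strands}
k+z-\frac N2\le\sum_{r=1}^k\frac{2+z_r-N_r}{2}.
\end{equation}
A step with an end outside $V$ is new. So if $z_r>0$, at least $z_r+1$ of the first three steps of the strand are new. In particular $N_r\ge z_r$, and every summand in \eqref{eq:strands} is at most $1$.

Suppose that strand $r$ does not have $2g$ consecutive old steps. Then its first $2g$ steps include at least $z_r+1$ new ones, also when $z_r=0$, and its last $2g$ steps include at least one. Its summand is therefore at most $0$. Every other strand contains an exposed block of length $2g$. Different strands share no step, so there are at most $\hh(Y)$ such strands. Hence \eqref{eq:strands} is at most $\hh(Y)$.

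Finally, suppose that $Y$ has no exposed block of length $2$. Then in every strand the last $2g\ge4$ steps include at least two new ones. So $N_r\ge z_r+3$ for all $r$, and \eqref{eq:strands} is at most $-k/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemmas \ref{lem:truncate} and \ref{lem:rational}, $\Xi_n(Y)$ is approximated to every order by rational functions over $\mathbf{Q}$, so it has an expansion. Taking $b=4\vv+1$ and using Lemma \ref{lem:count} gives $\Xi_n(Y)=O(n^{\hh(Y)})$. If $Y$ has no exposed block of length $2$, it gives $\Xi_n(Y)=2+O(n^{-1/2})$. This improves to $2+O(n^{-1})$ because the expansion has only integer powers. In particular $\Xi_n(\emptyset)=2+O(n^{-1})$. All three claims now follow from \eqref{eq:emb}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:expansion} and its version for subgroups}

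By \eqref{eq:resolution} and Proposition \ref{prop:main}(1), $\E_n[\fix_J]$ has an expansion for every f.g.\ $J\le\Gamma$. No power above $n^1$ occurs, because $0\le\fix_J\le n$. Theorem \ref{thm:expansion} is the case $J=\langle\gamma\rangle$.\qed

\subsection{Proof of Theorem \ref{thm:subgroups}}

Write $c=\chi_{\max}(J)$, and recall that $c\ge2-2g$.

\medskip
\emph{Exceptional points.} Let $J'$ be a f.g.\ subgroup containing $J$. Call a point \emph{exceptional for $J'$} if it is fixed by $J'$, but not by any $K\in\mog(J)$ that contains $J'$. We claim that
\begin{equation}\label{eq:exceptional}
\E_n[\fix_{J'}]=O(n^c)\qquad\text{and}\qquad\E_n\big[\#\{\text{points exceptional for }J'\}\big]=O(n^{c-1}).
\end{equation}
Let $Y$ belong to the set $\mathcal{C}(J')$ of Lemma \ref{lem:grow}. If $\hh(Y)=0$, then $\chi(Y)=\chi(K_Y)\le c$ by Lemma \ref{lem:dehn}. Otherwise $\chi(Y)+\hh(Y)\le-2g<c$. So $\chi(Y)+\hh(Y)\le c$ in all cases. If equality holds, then $J'\le K_Y\in\mog(J)$, and $Y$ cannot embed at an exceptional point. Since some $Y\in\mathcal{C}(J')$ embeds at each fixed point of $J'$, Proposition \ref{prop:main}(2) gives \eqref{eq:exceptional}.

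\medskip
\emph{The main term.} Let $\mathcal{M}$ be a finite subset of $\mog(J)$, and choose finitely many generating words for each of its members. For $K\in\mathcal{M}$, Lemma \ref{lem:convex} gives a connected tiled surface $Y_K\subseteq X_K$ with no exposed block of length $2$ that contains the base vertex and the paths from it reading all the chosen words. Then $K_{Y_K}=K$, so $\chi(Y_K)=c$ by Lemma \ref{lem:dehn}. Let $F_K$ be the random set of points at which $Y_K$ embeds. These points are fixed by $J$, and Proposition \ref{prop:main}(3) gives
\begin{equation}\label{eq:FK}
\E_n|F_K|=n^c+O(n^{c-1}).
\end{equation}

The sets $F_K$ are disjoint. Indeed, if $i\in F_K$, then one of the chosen words fixes $i$ exactly when its path in $Y_K$ is closed, that is, when it lies in $K$. So $i\in F_K\cap F_{K'}$ implies $K'\le K$, and by symmetry $K=K'$.

It follows that $|\mathcal{M}|\le\limsup_nn^{-c}\,\E_n[\fix_J]$. The right side is finite by \eqref{eq:exceptional} and does not depend on $\mathcal{M}$. Hence $\mog(J)$ is finite, and from now on we take $\mathcal{M}=\mog(J)$.

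\medskip
\emph{The remaining points.} For each $K\in\mog(J)$ and each pair of distinct vertices $K\alpha,K\beta$ of $Y_K$, form the subgroup $\langle K,\alpha\beta^{-1}\rangle$, which strictly contains $K$. Let $\mathcal{J}$ be the finite set consisting of these subgroups and $J$.

Let $i$ be a fixed point of $J$ that lies in no $F_K$. We show that $i$ is exceptional for a member of $\mathcal{J}$. If it is not exceptional for $J$, choose $K$ maximal under inclusion among the members of $\mog(J)$ that fix $i$. The map $K\alpha\mapsto i\phi(\alpha)$ from $X_K$ to $X_\phi$ does not embed $Y_K$, so it identifies two distinct vertices $K\alpha,K\beta$ of $Y_K$. Then $\langle K,\alpha\beta^{-1}\rangle$ fixes $i$. By the maximality of $K$, the point $i$ is exceptional for this subgroup.

By \eqref{eq:exceptional}, the expected number of such points $i$ is $O(n^{c-1})$. Together with \eqref{eq:FK}, this gives
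\[
\E_n[\fix_J]=|\mog(J)|\,n^c+O(n^{c-1}).
\]
The expansion was obtained in the previous subsection.\qed

\subsection{Proof of Theorem \ref{thm:divisors}}

A nontrivial f.g.\ subgroup of $\Gamma$ has $\chi\le0$, with equality exactly when it is cyclic. So $\chi_{\max}(\langle\gamma\rangle)=0$, and $\mog(\langle\gamma\rangle)$ is the set of cyclic subgroups containing $\gamma$. All of them lie in the centralizer of $\gamma$, which is infinite cyclic \cite[\S1.1]{FM}. By the definition of $q$, the subgroup $\langle\gamma\rangle$ has index $q$ in this centralizer. There are therefore $d(q)$ such subgroups, and Theorem \ref{thm:subgroups} gives the result.\qed

\end{document}
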